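\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lauchli}{L{\"{a}}uchli}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\Split}{\mathsf{split}}
\newcommand{\Change}{\mathsf{change}}
\newcommand{\Code}{\mathsf{code}}

\title[Big Ramsey degrees of Henson graphs: a short proof]{A short proof in $\mathrm{ACA}_0$ that Henson graphs have finite big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite subgraph of a computable copy of the Henson graph $\bH_{n+1}$, and let $\delta(G,n)$ be the greatest number of levels in a diary for $G$. Cholak, Dobrinen, and Towsner showed that every computable finite coloring of the copies of $G$ depends only on the diary in some subcopy of $\bH_{n+1}$ computable from $0^{(2\delta(G,n)-1)}$. We give a short proof, which formalizes in $\ACA_0$ and yields the bound $0^{(2\delta(G,n)-2)}$. Forcing is replaced by an induction on the number of nodes, and no partition theorem beyond the pigeonhole principle is assumed.
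\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and a nonempty finite graph $G$ with no $(n+1)$-clique. The Henson graph $\bH_{n+1}$ is the countable universal homogeneous graph with no $(n+1)$-clique. The \emph{big Ramsey degree} $k(G,n)$ is the least $k$ such that every finite coloring of the copies of $G$ in $\bH_{n+1}$ takes at most $k$ values on some subcopy of $\bH_{n+1}$. Dobrinen \cite{D3,Dn} proved that it is finite, and Balko et al.\ \cite{Exact} identified it as the number of \emph{diaries} for $G$. We write $\delta(G,n)$ for the greatest number of levels in such a diary.

Cholak, Dobrinen, and Towsner \cite{CDT} showed that for a computable coloring the subcopy can be found below $0^{(2\delta(G,n)-1)}$, by an argument available in $\ACA_0$ for each fixed $G$ and $n$. For $n=2$, finiteness of the degrees was proved in $\ACA_0^+$ in \cite{ALMP} and in $\ACA_0$ by Liu and Patey \cite{LP}, in both cases through Hubi\v{c}ka's reduction \cite{Hub} to the Carlson--Simpson Lemma. Lower bounds are due to Cholak, Dobrinen, and McCoy \cite{CDM}.

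For general $n$, the difficulty lies in a version of the Halpern--\Lauchli\ Theorem \cite{HL} that respects the forbidden cliques; see \cite{TU} for why the classical theorem does not suffice. Such versions have been proved by set-theoretic forcing and the Erd\H{o}s--Rado Theorem \cite{D3,Dn,Zucker}, by the Hales--Jewett Theorem and combinatorial forcing \cite{Successor}, and by arithmetical forcing with consistent configurations \cite{CDT}.

Our version is Theorem \ref{thm.HL}. Its induction step treats the possible values of one coordinate one at a time. A dovetailing lemma, which is needed later anyway, ensures that the color obtained for one value survives the treatment of the others. Splitting, age-changes, and coding play no part in this argument. They are described in Section \ref{sec.diaries} as explicit operations, and Section \ref{sec.main} handles all three at once. The subcopy is built in a single pass at the end, with no nested subtrees or envelopes.

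Several ingredients are borrowed. The overall plan comes from \cite{CDT}: find a witness to a Halpern--\Lauchli\ statement with two jumps, dovetail, and repeat for each level of the diary. The analysis of Milliken's theorem in \cite{ACDMP} follows a similar plan. Ages and extension by zeros come from \cite{D3,Dn,Zucker}, and the diaries of Section \ref{sec.diaries} and their construction come from \cite{Exact}. Induction on the number of trees is a familiar route to the classical Halpern--\Lauchli\ Theorem \cite{HL,AFK}, and limit colorings are used for it in \cite{LHZ}. We have not seen the induction step of Section \ref{sec.HL} elsewhere.

\begin{theorem}[$\ACA_0$]\label{thm.main}
Fix $n\ge2$ and $G$. Let $\bH$ be a copy of $\bH_{n+1}$ with vertex set $\om$, let $\chi$ be a finite coloring of the copies of $G$ in $\bH$, and let $Z$ compute $\bH$ and $\chi$. Then $Z^{(2\delta(G,n)-2)}$ computes a subcopy $\bH'$ of $\bH$ in which every copy of $G$ induces a diary, and copies with the same diary have the same color.
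\end{theorem}

Taking $Z=\emptyset$ gives \cite[Theorem 1.1]{CDT} with one jump to spare. The statement for all $n$ and $G$ at once is provable in $\ACA_0'$.

\section{Coding trees and diaries for $\bH_{n+1}$}\label{sec.diaries}

Fix $\bH$ as in Theorem \ref{thm.main}. Any enumeration of its vertices will do, including the standard ones of \cite{CDT}. A \emph{node of length $\ell$} is a subset of $[0,\ell)$ containing no $n$-clique, identified with its characteristic string in $2^\ell$. The nodes form the \emph{coding tree} $T$, with levels $T(\ell)$, and the empty nodes form its \emph{spine}. A vertex $v\ge\ell$ \emph{realizes} $x\in T(\ell)$ if $x$ is the set of neighbors of $v$ below $\ell$. By the extension property of $\bH$, every node is realized.

A \emph{tuple} is a finite sequence $X=(x_i)$ of distinct nodes of a common length $\ell(X)$. The empty tuple also carries a length, and we regard each level $T(\ell)$ as a tuple.

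\begin{definition}
The \emph{age} of $X$ is the set of pairs $(I,m)$ such that $I$ is a nonempty set of indices, $0\le m\le n+1-|I|$, and $\bigcap_{i\in I}x_i$ contains an $m$-clique. A tuple $Y$ \emph{continues} $X$ if it end-extends $X$ node by node and has the same age.
\end{definition}

Continuation is reflexive and transitive, and it passes to subtuples. To \emph{pad} a node is to extend it by zeros. An intersection involving a padded node does not change, so:
\begin{enumerate}
\item[$(*)$] If a subtuple of $X$ is replaced by a continuation, and the other nodes are padded to the same length, then the result continues $X$.
\end{enumerate}

We now define three operations on a tuple $X$ of length $\ell$. Tuples on which operations act are listed lexicographically. For $1\le m<n$, let $Q(\ell,m)$ be the least $m$-clique in $[\ell,\om)$ with no edge to $[0,\ell)$; it exists by the extension property. Each operation selects one or more vertices $\ge\ell$, puts them into some of the nodes, and fills in zeros to end just past the largest selected vertex.

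\begin{itemize}
\item $\Split(i)$ keeps $x_i$ and creates the new node $x_i\cup Q(\ell,1)$. It is always legal.

\item $\Change(I,m)$ adds $Q(\ell,m)$ to $x_i$ for each $i\in I$. It is legal if $1\le m<n$, $|I|+m\le n+1$, no $x_i$ with $i\in I$ is on the spine, and $(I,m)$ is the only pair $(J,m')$ with $\emptyset\ne J\sse I$ and $m'\le m$ that is missing from the age.

\item $\Code(c,N)$, where $c\notin N$, \emph{outputs} the least vertex $v$ realizing $x_c$, deletes $x_c$, and adds $v$ to $x_i$ for each $i\in N$. It is legal if $x_c$ contains an $(n-1)$-clique and, for all nonempty $I\sse N$ and all $m$,
\begin{equation}\label{eq.code}
(I\cup\{c\},m)\text{ is in the age}\ \Longrightarrow\ (I,m+1)\text{ is in the age.}
\end{equation}
\end{itemize}

The node created by $\Split(i)$ meets the other nodes as $x_i$ does, and it has the same clique number as $x_i$ unless $x_i$ is on the spine. A legal $\Change(I,m)$ adds exactly the pair $(I,m)$ to the age. In a coding, an $(m+1)$-clique through $v$ in the intersection indexed by $I\sse N$ consists of $v$ and an $m$-clique in the old intersection indexed by $I\cup\{c\}$. So \eqref{eq.code} ensures that the remaining nodes stay free of $n$-cliques and keep their age. In all three cases, legality and the resulting age depend only on the age of $X$.

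A legal $\Code(c,N)$ is \emph{controlled} if first performing any legal $\Change(I,m)$ with $c\in I$ would make \eqref{eq.code} fail. This is the maximality condition on controlled coding triples in \cite{Exact} and \cite[Section 3.3]{DZ}, specialized to $\bH_{n+1}$.

\begin{definition}\label{def.diary}
A \emph{diary} is a finite or infinite sequence $\Delta=(e_1,e_2,\dots)$ of operations that can be performed legally in turn, starting from a single node on the spine, such that every coding is controlled and every node off the spine has a descendant that is coded. A \emph{run} of $\Delta$ is a sequence of tuples $Y_1,Y_2,\dots$, one for each operation, in which $Y_1$ is a single node on the spine and $Y_{i+1}$ continues $e_iY_i$. Its \emph{output} is the set of vertices output by the operations $e_i$ acting on the $Y_i$.
\end{definition}

The vertex output by $\Code(c,N)$ is adjacent to exactly those later outputs that descend from nodes in $N$. Hence the output graph depends only on $\Delta$. If it is isomorphic to $G$, we call $\Delta$ a \emph{diary for $G$}. Such a diary has $|G|$ splits and $|G|$ codings, and its tuples have at most $|G|+1$ nodes. Since each change enlarges the age, there are finitely many diaries for $G$.

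This is the notion of \cite[Definition 2.4]{CDT}, written as a list of instructions. Indeed, consider the tree generated by the spine and the output of a run. No splitting, age-change, or vertex occurs along a continuation. A split produces one splitting node; as in \cite{CDT}, leaving the spine counts as a single event. A change produces one consecutive age-change, at level $\max Q(\ell,m)$. A coding produces one vertex and no age-change: between $\ell$ and $v$ the other nodes are padded, while $x_c$ already has the largest possible clique number. So the output induces a diary in the sense of \cite{CDT}, with one level for each operation, and what is recorded at that level is the operation. In particular, a diary for $G$ has at most $\delta(G,n)$ operations.

Let $F$ be a nonempty finite subset of the output of a run. Call a node \emph{kept} if it is on the spine or has a descendant coded as a member of $F$. Call an operation \emph{visible} if it splits a node into two kept nodes, is a $\Change(I,m)$ with all nodes in $I$ kept, or outputs a member of $F$.

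\begin{lemma}\label{lem.restrict}
An invisible operation continues the tuple of kept nodes. A visible operation acts on that tuple as the corresponding operation, with $N$ restricted to the kept nodes in the case of a coding. These restricted operations form a diary $\Delta_F$, which is the diary induced by $F$.
\end{lemma}

\begin{proof}
An invisible change or coding adds no pair to the age of the kept nodes. An invisible split pads them, except that one of them may receive the vertex in $Q(\ell,1)$. That node is off the spine, since otherwise both of its successors would be kept, and so the age is again unchanged.

The second assertion holds because $Q(\ell,m)$ depends only on $\ell$ and $m$, and the vertex output by a coding depends only on $x_c$. Legality passes to subtuples. So does control, because whether a change is legal, and whether it makes \eqref{eq.code} fail, depends only on the nodes it involves. Thus the kept tuples at the visible steps form a run of $\Delta_F$ with output $F$.
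\end{proof}

\begin{lemma}\label{lem.exists}
$\bH$ computes an infinite diary whose output is isomorphic to $\bH$.
\end{lemma}

\begin{proof}
We maintain the following after $j$ codings. The current nodes are labeled bijectively by $T(j)$ and have the age of $T(j)$. For $i<j$, the node labeled $s$ contains output number $i$ if and only if $i\in s$.

Let $s^*\in T(j)$ be realized by the vertex $j$. Split an unlabeled node $x_c$ off the node labeled $s^*$. For each $s\in T(j)$ with $s^\frown1\in T$, split a node labeled $s^\frown 1$ off the node labeled $s$, and let $N$ index these new nodes. Relabel each old node $s$ as $s^\frown0$. The age of the labeled nodes is now contained in that of $T(j+1)$. Add the missing pairs by changes, in order of increasing $|I|+m$.

Now \eqref{eq.code} holds. For if $I\sse N$ is nonempty and $(I\cup\{c\},m)$ is in the age, then $s^*$ and the labels in $I$ share an $m$-clique below $j$. Together with $j$, it forms an $(m+1)$-clique in the labels in $I$.

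Apply changes $(\{c\},m)$ until $x_c$ contains an $(n-1)$-clique. Then apply legal changes involving $c$ that preserve \eqref{eq.code}, until none is left. Now $\Code(c,N)$ is controlled, and performing it restores the invariant. The new output is adjacent to output number $i$ exactly when $i\in s^*$, that is, when $j$ is adjacent to $i$. Finally, every node has a coded descendant because every label is realized.
\end{proof}

\section{Big Ramsey degrees of Henson graphs in $\ACA_0$}\label{sec.main}

All colorings have finite range and take a default value where they are not otherwise defined. All oracles compute $\bH$. A \emph{marked tuple} $X=(M;U)$ is a tuple divided into a marked part $M$ and an unmarked part $U$, either of which may be empty. Continuations retain the marking. A coloring is \emph{constant above} $P$ if it is constant on the continuations of $P$.

\begin{definition}
A \emph{stretch} $h$ assigns to each tuple $M$ a continuation $h_M$ of the whole level $T(\ell(M))$, viewed as a map on the nodes of that level. For $X=(M;U)$, we write $hX=(h_MM;h_MU)$.
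\end{definition}

So $hX$ continues $X$, and the choice of continuation may depend on the marked nodes but must serve all choices of unmarked nodes at once. Stretches are closed under composition. On tuples with no marked nodes, a stretch acts node by node, and so commutes with passing to subtuples.

\begin{theorem}\label{thm.HL}
For each $k$, the following statement $\HL(k)$ is provable in $\ACA_0$. For every coloring $\psi$ of marked tuples and every $X$ with at most $k$ unmarked nodes, there are a continuation $P$ of $X$ and a stretch $h$ such that $\psi\circ h$ is constant above $P$.
\end{theorem}

We first draw a consequence of $\HL(k)$. It is used both in the proof of $\HL(k+1)$ and in the proof of Theorem \ref{thm.main}.

\subsection{Dovetailing}

\begin{lemma}[$\ACA_0$]\label{lem.dovetail}
Assume $\HL(k)$ for $Z$-computable colorings. Let $\psi_A$, for finite $A\sse\om$, be uniformly $Z$-computable colorings. Then there are stretches $g,h\le_T Z''$ such that
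\[
\psi_A(hW)=\psi_A(hgX)
\]
whenever $X$ has at most $k$ unmarked nodes, $A\sse[0,\ell(X))$, and $W$ continues $gX$.
\end{lemma}

\begin{proof}
Call $(P,\epsilon)$ \emph{good} for $\psi$ if, for every $M$, some continuation of $T(\ell(M))$ sends every continuation of $P$ with marked part $M$ to a tuple of color $\epsilon$. For $Z$-computable $\psi$ this is a $\Pi^0_2(Z)$ property. Given a good pair, searching for these continuations defines a $Z$-computable stretch. By $\HL(k)$, every $X$ with at most $k$ unmarked nodes has a continuation $P$ that belongs to a good pair. By padding, $P$ can be taken as long as we wish.

List all pairs $(X_i,A_i)$, $i<\om$, where $X_i$ has at most $k$ unmarked nodes and $A_i$ is finite. Recursively in $Z''$, find a good pair $(P_i,\epsilon_i)$ for the $Z$-computable coloring $\psi_{A_i}\circ h_0\cdots h_{i-1}$, such that $P_i$ continues $X_i$ and $\ell(P_i)>i$. Let $h_i$ be the resulting $Z$-computable stretch. On tuples of length $\ell$, define $h=h_0h_1\cdots h_\ell$. If $W$ continues $P_i$, then $\ell(W)>i$ and $h_{i+1}\cdots h_{\ell(W)}W$ also continues $P_i$. Hence $\psi_{A_i}\circ h$ has the constant value $\epsilon_i$ above $P_i$.

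To define $g_M$, start from $T(\ell(M))$. Consider in turn the finitely many pairs $(X,A)$ in which $X$ has marked part $M$ and at most $k$ unmarked nodes, and $A\sse[0,\ell(M))$. The current image of $X$, paired with $A$, is some $(X_i,A_i)$. Replace this image by $P_i$ and pad the other nodes. By $(*)$, the end result $g_M$ continues the level. Moreover $gX$ continues $P_i$, so $\psi_A\circ h$ is constant above $gX$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.HL}}\label{sec.HL}

Let $k=0$. Choose a continuation $P$ of $X$ above which $\psi$ takes as few colors as possible. Then every continuation $M$ of $P$ has a continuation of color $\psi(P)$. Let $h_M$ move $M$ to such a continuation and pad the rest of the level. For all other $M$, let $h_M$ be the identity.

Now assume $\HL(k)$, and let $X$ have $k+1$ unmarked nodes. We use the last of these first as a parameter and then as a marked node. For finite $A$, put
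\[
\psi_A(M;U)=\psi(M;U,A),
\]
where $A$ is regarded as a node of length $\ell(M)$. Take $g$ and $h$ for these colorings from Lemma \ref{lem.dovetail}, and put
\[
\psi^*(M,b;U)=\psi_b(hg(M;U)).
\]
Apply $\HL(k)$ to $\psi^*$ and to $X$ with its last unmarked node now marked. We obtain a stretch $f$, a continuation $P$, and a color $\epsilon$ such that $\psi^*\circ f$ equals $\epsilon$ above $P$. Let $p$ be the node of $P$ in the newly marked position, and unmark it again. We construct a stretch $f'$ such that $\psi\circ f'$ equals $\epsilon$ above $P$.

Let $M$ be the marked part of some continuation of $P$; for other $M$, let $f'_M$ be the identity. Let $B$ be the set of nodes in $T(\ell(M))$ that extend $p$, and let $C$ be the rest of the level. Transform the level by the following steps. We keep the same names for the nodes as they grow, and in each application we pad all nodes not mentioned.
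\begin{enumerate}
\item For each $b\in B$ in turn, apply $f_{(M,b)}$ to $C\cup\{b\}$, and then apply $g_M$ to $C$.
\item Apply $h_M$ to $C$.
\end{enumerate}
By $(*)$, the result is a continuation of the level, and we take it as $f'_M$.

Suppose $(M;U,b)$ continues $P$. Then $b\in B$, while $M$ and $U$ lie in $C$ because the nodes of $P$ are distinct. When the turn of $b$ comes, the tuple still continues $P$. So $f$ takes it to a tuple $(M_1;U_1,b_1)$ with
\[
\psi_{b_1}(hg(M_1;U_1))=\epsilon.
\]
Next $(M_1;U_1)$ becomes $g(M_1;U_1)$, and by the end of step (1) it has become some continuation $W$ of $g(M_1;U_1)$. Step (2) takes it to $hW$. Throughout, $b_1$ is only padded, so it stays the same finite set. The final color is therefore
\[
\psi_{b_1}(hW)=\psi_{b_1}(hg(M_1;U_1))=\epsilon,
\]
where the first equality is Lemma \ref{lem.dovetail}. \qed

\subsection{Proof of Theorem \ref{thm.main}}

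From now on no nodes are marked. For stretches $\gamma$ and $\eta$, a \emph{$(\gamma,\eta)$-run} of a diary $(e_1,e_2,\dots)$ is a sequence $Y_1,Y_2,\dots$ in which $Y_1$ is a single node on the spine and $Y_{i+1}$ continues $\gamma e_i\eta Y_i$. Then $\eta Y_1,\eta Y_2,\dots$ is a run, and we call its output the output of $(Y_i)$. Let $A_i$ be the set of vertices output before the operation $e_i$.

\begin{lemma}\label{lem.levels}
For each $j$, there are stretches $\gamma_j,\eta_j$ and a function $c_j$ of finite range, all computable from $Z^{(2j)}$, with the following property. If $\Delta$ is a diary for $G$ with $s$ operations and $i=\max(1,s-j)$, then the output of any $(\gamma_j,\eta_j)$-run of $\Delta$ has $\chi$-color $c_j(\Delta,A_i,Y_i)$.
\end{lemma}

\begin{proof}
For $j=0$, use identity stretches. The output consists of $A_s$ and the vertex output by $e_s$ on $Y_s$, and this defines $c_0$.

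Given $\gamma_j,\eta_j,c_j$, let $\psi_A(Y)$ list the values $c_j(\Delta,A,Y)$ for the finitely many diaries $\Delta$ for $G$. Theorem \ref{thm.HL} and Lemma \ref{lem.dovetail}, with $k=|G|+1$, give stretches $g,h\le_T Z^{(2j+2)}$. Put $\gamma_{j+1}=g\gamma_j$ and $\eta_{j+1}=\eta_jh$.

If $Y_1,\dots,Y_s$ is a $(\gamma_{j+1},\eta_{j+1})$-run of $\Delta$, then $hY_1,\dots,hY_s$ is a $(\gamma_j,\eta_j)$-run with the same output. Its color is thus $c_j(\Delta,A_i,hY_i)$, where $i=\max(1,s-j)$. If $i=1$, we take this expression as $c_{j+1}(\Delta,A_1,Y_1)$. If $i>1$, let
\[
X=\gamma_je_{i-1}\eta_jhY_{i-1}.
\]
Then $Y_i$ continues $gX$ and $A_i\sse[0,\ell(X))$, so the color equals $c_j(\Delta,A_i,hgX)$. Both $X$ and $A_i$ can be computed by $Z^{(2j+2)}$ from $(\Delta,A_{i-1},Y_{i-1})$, and this defines $c_{j+1}$.
\end{proof}

Write $\delta=\delta(G,n)$, and take $\gamma,\eta,c$ from Lemma \ref{lem.levels} with $j=\delta-1$. For every diary $\Delta$ for $G$ we then have $i=1$. So the output of a $(\gamma,\eta)$-run of $\Delta$ has color $c(\Delta,\emptyset,0^\ell)$, where $\ell$ is the length of its first tuple. By the pigeonhole principle, there is an infinite set $L\le_T Z^{(2\delta-2)}$ such that, for each $\Delta$, this color is the same for all $\ell\in L$.

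Build a $(\gamma,\eta)$-run of the infinite diary from Lemma \ref{lem.exists} as follows. Let $Y_1$ be a spine node with length in $L$, and let $Y_{i+1}$ be $\gamma e_i\eta Y_i$ padded to the next length in $L$. The output $\bH'$ is a copy of $\bH_{n+1}$. It is computable from $Z^{(2\delta-2)}$, since its vertices appear in increasing order.

Let $F$ be a copy of $G$ in $\bH'$. By Lemma \ref{lem.restrict}, $F$ induces a diary $\Delta_F$. Since $\gamma$ and $\eta$ commute with passing to subtuples, that lemma also shows that the kept parts of the $Y_i$ at the visible steps form a $(\gamma,\eta)$-run of $\Delta_F$ with output $F$. Its first tuple has length in $L$. Hence $\chi(F)$ depends only on $\Delta_F$.

For fixed $n$ and $G$, the inductions on $k$ and $j$ have standard length. Each step uses only arithmetical comprehension and arithmetical induction, so the proof goes through in $\ACA_0$. \qed

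\medskip

For the statement with $n$ and $G$ quantified, work in $\ACA_0'$. Put $r=2\delta+2|G|+2$ and form the sequence of the first $r$ jumps of $Z$. The proof of $\HL(k+1)$ for $\psi$ uses $\HL(k)$ only for colorings computable from $(\psi\oplus\bH)''$. Expressed through good pairs, the assertion that $\HL(k)$ holds for all $Z^{(r-2k)}$-computable colorings is arithmetical in this sequence. It therefore follows for all $k\le|G|+1$ by arithmetical induction. Lemma \ref{lem.levels}, stated in terms of indices, follows for all $j<\delta$ in the same way. Thus $\ACA_0'$ proves that Henson graphs have finite big Ramsey degrees. As noted in \cite{CDT}, the reversal over $\mathsf{RCA}_0$ follows from \cite{CDM}.

\section{Remarks and further questions}

The proofs of Theorem \ref{thm.HL} and Lemma \ref{lem.dovetail} never mention cliques. They use only that the levels of $T$ are finite, and that continuation is a decidable preorder that passes to subtuples and satisfies $(*)$. If $T$ is the full binary tree and continuation is plain end-extension, they prove the somewhere dense form of the Halpern--\Lauchli\ Theorem for binary trees.

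The proof of $\HL(k)$ passes through more jumps as $k$ grows, but these do not enter the final bound. Once $\HL(k)$ is known, Lemma \ref{lem.dovetail} finds good pairs by a direct search. The saving of one jump over \cite{CDT} comes only from making the last pigeonhole choice nonuniformly.

The gap to the lower bound $0^{(|G|-1)}$ of \cite{CDM} remains. For example, an edge in $\bH_3$ has two diaries: split the spine twice, then code the two new nodes in either order. Theorem \ref{thm.main} gives the upper bound $0^{(6)}$, against the lower bound $0'$. We do not know whether one jump for each level of the diary suffices in general.

\end{document}
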